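\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{The sharp exponent for covering a finite field by $AA+AA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hart and Iosevich proved in 2007 that $AA+AA$ contains every nonzero element of $\F_q$ when $|A|>q^{3/4}$. They conjectured that $3/4$ can be replaced by $1/2+\varepsilon$. We disprove the conjecture and show that the optimal exponent is exactly $3/4$, in every characteristic. The conjecture also fails in every fixed extension degree $n\ge3$. It remains false when three products are allowed, in which case the optimal exponent is at least $5/9$. In the positive direction, we show that six products cover a prime field when $|A|\ge C\sqrt{p\log p}$. The previous bound at exponent $1/2$ was eight products.
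\end{abstract}

\section{Introduction}

For $A\subseteq\F_q$ and $d\ge1$, write
\[
 dAA=\{a_1b_1+\dots+a_db_d:\ a_i,b_i\in A\}.
\]
How large must $A$ be to force $\F_q^*\subseteq dAA$? Define
\[
 M_d(q)=\max\{|A|:\ A\subseteq\F_q,\ \F_q^*\not\subseteq dAA\},
 \qquad
 \theta_d=\limsup_{q\to\infty}\frac{\log M_d(q)}{\log q}.
\]
Subfields of size $\sqrt q$ show that $\theta_d\ge1/2$.

\subsection*{Previous results}

Hart and Iosevich \cite{HI} proved that
\begin{equation}\label{eq:HI}
 M_d(q)\le q^{\frac12+\frac1{2d}}
\end{equation}
for all $q$ and $d$. They conjectured that the subfield example gives the correct exponent already for $d=2$.

\begin{conjecture}[Hart--Iosevich]
For every $\varepsilon>0$ there is $C_\varepsilon$ such that $A\subseteq\F_q$ and $|A|\ge C_\varepsilon q^{1/2+\varepsilon}$ imply $\F_q^*\subseteq AA+AA$. Equivalently, $\theta_2=1/2$.
\end{conjecture}

The conclusion is printed in \cite{HI} as $AA+AA=\F_q$. Zero has to be excluded, since sets of positive density can avoid it (see Section~\ref{sec:lift}). We disprove the weaker statement above.

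The exponent $3/4$ for $d=2$ has been recovered by multiplicative characters \cite{Sh} and by elementary incidence counting \cite{MP1}. It also appears in the related theorems of S\'ark\"ozy \cite{Sa} and Gyarmati--S\'ark\"ozy \cite{GS}. Glibichuk and Rudnev \cite{GR} proved that $8AA=\F_q$ whenever $|A|^2\ge2q$, so $\theta_d=1/2$ for $d\ge8$. To our knowledge, the best bounds for two and three products were still
\[
 \tfrac12\le\theta_2\le\tfrac34,\qquad \tfrac12\le\theta_3\le\tfrac23,
\]
and exponent $1/2$ was not known for arbitrary sets with fewer than eight products, even in prime fields.

\subsection*{New results}

Our main theorem determines $\theta_2$. When $q$ is a fourth power, it determines $M_2(q)$ up to a factor $2+o(1)$.

\begin{theorem}\label{thm:two}
Let $r$ be a prime power and let $q=r^4$.
\begin{enumerate}
\item[(a)] There is $A\subseteq\F_q$ with $|A|=(r-1)\lfloor r^2/2\rfloor$ such that $AA+AA$ contains no element of $\F_r^*$.
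\item[(b)] If $r$ is odd, let $A$ be the group of nonzero $2(r+1)$-th powers in $\F_q$. Then $|A|=\frac12(r-1)(r^2+1)$, and $AA+AA$ misses at least $|A|$ nonzero elements.
\end{enumerate}
Consequently
\[
 \tfrac12\bigl(q^{3/4}-q^{1/2}\bigr)\le M_2(q)\le q^{3/4}.
\]
Thus $\theta_2=3/4$, and the Hart--Iosevich conjecture is false in every characteristic.
\end{theorem}

The second-moment estimate in \cite{HI} shows that, for nonempty $A\subseteq\F_q^*$, the set $AA+AA$ misses at most $q^3/|A|^3$ elements. The example in (b) also attains this bound up to a constant factor.

The failure is not confined to fourth powers, or to fields with a subfield of size $\sqrt q$.

\begin{theorem}\label{thm:degree}
Let $r$ be an odd prime power, let $n\ge3$ be odd, and let $q=r^n$. There is $A\subseteq\F_q$ with
\[
 |A|\ge\tfrac16\,q^{\frac12+\frac1{2n}}
\]
such that $AA+AA$ is disjoint from an $\F_r$-subspace of size $q/r$.
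\end{theorem}

Every integer $n\ge3$ is divisible by $4$ or by an odd number greater than $1$. Theorems~\ref{thm:two} and~\ref{thm:degree} therefore show that, \emph{for every fixed $n\ge3$, the conjecture fails for the fields $\F_{p^n}$ as $p\to\infty$}.

Allowing a third product does not repair the conjecture.

\begin{theorem}\label{thm:three}
Let $p\ne3$ be prime, let $j\ge0$, and let $q=p^{3\cdot4^j}$. Then
\[
 M_3(q)\ge 2^{-j}p^{-2/3}q^{5/9}.
\]
For $p=2$ the factor $2^{-j}$ can be omitted. In particular, $\theta_3\ge5/9$.
\end{theorem}

Hence the least $d$ with $\theta_d=1/2$ lies between $4$ and $8$. Over prime fields, six products suffice.

\begin{theorem}\label{thm:six}
There is an absolute constant $C$ such that, for every prime $p$ and every $A\subseteq\F_p$ with $|A|\ge\sqrt p$,
\[
 |\F_p\setminus 3AA|\le C\,\frac{p^2\log p}{|A|^2}.
\]
If also $|A|^2>2Cp\log p$, then $6AA=\F_p$.
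\end{theorem}

\subsection*{Ideas and credit}

The field $\F_{r^4}$ has a multiplicative subgroup $\Gamma$ of size about $r^3$ in which every relation $x+y=z$ lies on a single $\F_r$-line through the origin. This fact is classical: $\Gamma/\F_r^*$ is an elliptic quadric in projective $3$-space, so it has no three collinear points. See Ebert \cite{Eb}, and \cite{BMW} for the cyclotomic version. We include a short proof.

Our observation is that addition inside $\Gamma$ cannot reach a new class of the cyclic group $\Gamma/\F_r^*$. Any class missed by $AA$ is therefore missed by $AA+AA$, and this gives Theorem~\ref{thm:two}.

Theorem~\ref{thm:degree} converts a failure to represent zero in a subfield into a failure to represent a whole hyperplane. It uses polynomials of low degree in a field generator. Murphy and Petridis \cite{MP2} used subspaces of this kind for the distance problem. Theorem~\ref{thm:three} iterates the first construction along a tower of fields and then applies the second.

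Theorem~\ref{thm:six} combines a reduction to collinear triples, used over the reals by Roche-Newton \cite{RN}, with the recent incidence theorem of Lewko \cite{Le}, obtained independently by Miao and Xie \cite{MX}. That theorem and \eqref{eq:HI} are the only external results used in our proofs.

\section{Two products}

Fix a prime power $r$. For $x\in\F_{r^4}$ put $\bar x=x^{r^2}$. This is a field automorphism with fixed field $\F_{r^2}$. Define
\[
 \Gamma_r=\{x\in\F_{r^4}^*:\ x\bar x\in\F_r^*\}.
\]
Equivalently, $\Gamma_r$ is the set of solutions of $x^{(r^2+1)(r-1)}=1$. Since $(r^2+1)(r-1)$ divides $r^4-1$, the group $\Gamma_r$ is cyclic of order $(r^2+1)(r-1)$. It contains $\F_r^*$. We may therefore fix a surjective homomorphism
\[
 \phi:\Gamma_r\longrightarrow\Z/(r^2+1)\Z,\qquad \ker\phi=\F_r^*.
\]

\begin{lemma}\label{lem:ovoid}
If $x$, $y$ and $x+y$ all belong to $\Gamma_r$, then $x/y\in\F_r$. In particular,
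\[
 \phi(x)=\phi(y)=\phi(x+y).
\]
\end{lemma}

\begin{proof}
Put $u=x/y$. Both $u$ and $1+u$ lie in $\Gamma_r$. Hence $u\bar u\in\F_r$ and
\[
 u+\bar u=(1+u)(1+\bar u)-1-u\bar u\in\F_r.
\]
So $u$ is a root of the quadratic $T^2-(u+\bar u)T+u\bar u\in\F_r[T]$. It follows that $u\in\F_{r^2}$, and so $\bar u=u$. The two relations now read $u^2\in\F_r$ and $2u\in\F_r$.

If $r$ is odd, the second relation gives $u\in\F_r$. If $r$ is even, the first does, because squaring is injective on $\F_{r^4}$ and maps $\F_r$ onto itself. Thus $u$ and $1+u$ belong to $\F_r^*=\ker\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $S\subseteq\Z/(r^2+1)\Z$, let $A=\phi^{-1}(S)$. Then $|A|=(r-1)|S|$. Suppose that $t=ab+cd$ belongs to $\Gamma_r$, where $a,b,c,d\in A$. Lemma~\ref{lem:ovoid} gives $\phi(t)=\phi(ab)\in S+S$. Therefore
\begin{equation}\label{eq:key}
 (AA+AA)\cap\Gamma_r\subseteq\phi^{-1}(S+S).
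\end{equation}

For (a), take $S=\{1,2,\dots,\lfloor r^2/2\rfloor\}$. Then $S+S\subseteq\{2,\dots,r^2\}$ does not contain $0$ modulo $r^2+1$. By \eqref{eq:key}, $AA+AA$ misses $\phi^{-1}(0)=\F_r^*$.

For (b), the modulus $r^2+1$ is even, and we take $S$ to be the subgroup of even residues. Then $A$ has index $2$ in $\Gamma_r$, hence index $2(r+1)$ in $\F_q^*$. It is therefore the group of $2(r+1)$-th powers. Since $S+S=S$, \eqref{eq:key} shows that $AA+AA$ misses $\Gamma_r\setminus A$, which has $|A|$ elements.

Using (a) for even $r$ and (b) for odd $r$ gives $M_2(q)\ge\frac12(r^3-r^2)$. The upper bound is \eqref{eq:HI}.
\end{proof}

The equations $ab+1=cd$ and $a+b=cd$ are solvable in any $A\subseteq\F_q$ with $|A|\ge Cq^{3/4}$, for a suitable absolute constant $C$ \cite{Sa,GS,Sh}. Our construction shows that this exponent is also optimal, even with all four variables in one set.

\begin{corollary}
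As $q\to\infty$ through fourth powers of prime powers, there are sets $A\subseteq\F_q$ of size $(\frac16+o(1))q^{3/4}$ in which none of the equations
\[
 ab+cd=1,\qquad ab+1=cd,\qquad a+b=cd
\]
has a solution.
\end{corollary}

\begin{proof}
Write $q=r^4$ and $m=r^2+1$. Let $S$ consist of the residues of the integers in $(m/3,m/2)$, and put $A=\phi^{-1}(S)$. Every element of $S+S$ is represented by an integer in $(2m/3,m)$, so $S+S$ is disjoint from $S\cup\{0\}$. By Lemma~\ref{lem:ovoid}, a solution of either of the first two equations would have $\phi(ab)=0$. A solution of the third would have $\phi(cd)=\phi(a)\in S$. Both are impossible.
\end{proof}

\section{Extensions of odd degree}\label{sec:lift}

\begin{lemma}\label{lem:lift}
Suppose that $B\subseteq\F_r$ and $0\notin dBB$. Let $m\ge1$ and $q=r^{2m+1}$. Then there is $A\subseteq\F_q$ with $|A|=r^m|B|$ such that $dAA$ is disjoint from an $\F_r$-subspace of size $q/r$ containing $1$. In particular, $M_d(q)\ge r^m|B|$.
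\end{lemma}

\begin{proof}
Choose $\alpha$ with $\F_q=\F_r(\alpha)$, so that $1,\alpha,\dots,\alpha^{2m}$ is a basis over $\F_r$. Let $\pi:\F_q\to\F_r$ be the linear map giving the coefficient of $\alpha^{2m}$. Put
\[
 A=\{a_0+a_1\alpha+\dots+a_m\alpha^m:\ a_0,\dots,a_{m-1}\in\F_r,\ a_m\in B\}.
\]
Then $|A|=r^m|B|$. A product of two such expressions has degree at most $2m$ in $\alpha$, so it is already written in the chosen basis. Thus $\pi(aa')=a_ma'_m$ for $a,a'\in A$. By linearity, $\pi(dAA)\subseteq dBB$. Hence $dAA$ is disjoint from $\ker\pi$, which has size $q/r$ and contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $g$ generate $\F_r^*$, and put
\[
 B=\{g^i:\ 0\le i<(r-1)/4\}.
\]
Every element of $BB$ has the form $g^i$ with $0\le i<(r-1)/2$. Since $-1=g^{(r-1)/2}$, the sets $BB$ and $-BB$ are disjoint. Hence $0\notin BB+BB$. Moreover, $|B|\ge(r-1)/4\ge r/6$, as $r\ge3$. Lemma~\ref{lem:lift}, with $d=2$ and $n=2m+1$, gives a set of size at least $\frac16r^{m+1}=\frac16q^{\frac12+\frac1{2n}}$ with the required property.
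\end{proof}

\section{Three products}

To exceed the exponent $1/2$ with Lemma~\ref{lem:lift} and $d=3$, we need a set $B\subseteq\F_r$, much larger than $\sqrt r$, with $0\notin3BB$. Lemma~\ref{lem:ovoid} moves every three-term relation down to a subfield. We apply it repeatedly until we reach the prime field.

\begin{proposition}\label{prop:tower}
Let $p\ne3$ be prime and put $r_j=p^{4^j}$. Let $\kappa=1$ if $p=2$, and $\kappa=2$ otherwise. For every $j\ge0$ there is a subgroup $H_j\le\F_{r_j}^*$ such that
\[
 0\notin H_j+H_j+H_j,\qquad |H_j|\ge\kappa^{-j}(r_j/p)^{2/3}.
\]
\end{proposition}

\begin{proof}
Take $H_0=\{1\}$, which works because $p\ne3$. Suppose that $H_j$ has been constructed, and write $s=r_j$, so that $r_{j+1}=s^4$.

Let $U\le\Gamma_s$ be the subgroup of order $(s^2+1)/\kappa$. This order is odd: if $s$ is even then $s^2+1$ is odd, and if $s$ is odd then $s^2+1\equiv2\pmod4$. Since $\gcd(s^2+1,s-1)$ divides $2$, we have $U\cap\F_s^*=\{1\}$. Put $H_{j+1}=UH_j\le\Gamma_s$. Then
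\begin{equation}\label{eq:intersect}
 H_{j+1}\cap\F_s=H_j,
\end{equation}
and
\[
 |H_{j+1}|=|U||H_j|\ge\kappa^{-j-1}s^2(s/p)^{2/3}
 =\kappa^{-j-1}(s^4/p)^{2/3}.
\]

Suppose that $x+y+z=0$ with $x,y,z\in H_{j+1}$. Since $-1\in\Gamma_s$, the elements $x$, $y$ and $x+y=-z$ all belong to $\Gamma_s$. Lemma~\ref{lem:ovoid} gives $x/y\in\F_s$, and then $z/y=-1-x/y\in\F_s$. By \eqref{eq:intersect}, both ratios belong to $H_j$. The relation $x/y+1+z/y=0$ contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $r=r_j$ and $B=H_j$. Since $BB=B$, Proposition~\ref{prop:tower} gives $0\notin3BB$. Lemma~\ref{lem:lift}, with $m=1$ and $q=r^3$, yields
\[
 M_3(q)\ge r|H_j|\ge\kappa^{-j}p^{-2/3}r^{5/3}
 =\kappa^{-j}p^{-2/3}q^{5/9}.
\]
Taking $p=2$ and letting $j\to\infty$ gives $\theta_3\ge5/9$.
\end{proof}

For $p=2$, the groups $H_j$ are sum-free multiplicative subgroups of $\F_r$ of size at least $(r/2)^{2/3}$. For comparison, Alon and Bourgain \cite{AB} record the general upper bound $r^{3/4}$ and construct examples of size $\gg p^{1/3}$ in prime fields $\F_p$.

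\section{Six products in prime fields}

We use Lewko's incidence theorem \cite[Theorem~1]{Le}: for $p$ prime, the number of incidences between $m$ points and $n$ lines in $\F_p^2$ is at most
\begin{equation}\label{eq:ST}
 3(mn)^{2/3}+m+n+\frac{mn}{p}.
\end{equation}

Fix $A\subseteq\F_p$ with $N=|A|\ge\sqrt p$. Let $\mathcal L$ be the set of the $p(p-1)$ lines that are neither horizontal nor vertical. For $\ell\in\mathcal L$, put $i(\ell)=|\ell\cap(A\times A)|$, so that $i(\ell)\le N$. Implied constants below are absolute. The coefficient $1$ of the main term in the next lemma is needed to cover more than half of the field.

\begin{lemma}\label{lem:triples}
We have $\displaystyle\sum_{\ell\in\mathcal L}i(\ell)^3\le\frac{N^6}{p}+O(N^4\log p)$.
\end{lemma}

\begin{proof}
Counting points and ordered pairs of points gives
\[
 \sum_\ell i(\ell)=(p-1)N^2,\qquad
 \sum_\ell i(\ell)^2=(p-1)N^2+N^2(N-1)^2.
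\]
Thus the mean of $i(\ell)$ is $\lambda=N^2/p\ge1$, and
\begin{equation}\label{eq:variance}
 \sum_\ell(i(\ell)-\lambda)^2=\frac{N^2(p-N)^2}{p}\le pN^2.
\end{equation}
Sum the identity $i^3=\lambda^3+3\lambda^2(i-\lambda)+(i-\lambda)^2(i+2\lambda)$ over $\mathcal L$. The linear term vanishes, so
\begin{equation}\label{eq:cubic}
 \sum_\ell i(\ell)^3\le\frac{N^6}{p}
 +\sum_\ell(i(\ell)-\lambda)^2(i(\ell)+2\lambda).
\end{equation}
By \eqref{eq:variance}, the lines with $i(\ell)<4\lambda$ contribute at most $6\lambda pN^2=6N^4$ to the last sum.

For $4\lambda\le k\le N$, let $n_k$ be the number of lines in $\mathcal L$ with $i(\ell)\ge k$. By \eqref{eq:ST},
\[
 kn_k\le3N^{4/3}n_k^{2/3}+N^2+(1+\lambda)n_k.
\]
Since $1+\lambda\le k/2$, it follows that
\[
 n_k\ll\frac{N^4}{k^3}+\frac{N^2}{k}\ll\frac{N^4}{k^3}.
\]
The lines with $k\le i(\ell)<2k$ therefore contribute $O(N^4)$ to the last sum in \eqref{eq:cubic}. There are $O(\log p)$ such dyadic ranges.
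\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
For $a,b\in A$, put
\[
 \nu_{a,b}(t)=|\{(x,y)\in A\times A:\ (x+a)(y+b)=t\}|.
\]
If $(x+a)(y+b)=(x'+a)(y'+b)\ne0$, then
\[
 \frac{y'+b}{x+a}=\frac{y+b}{x'+a}\ne0.
\]
The points $(-a,-b)$, $(x,y')$ and $(x',y)$ then lie on a line of $\mathcal L$, and these three points determine all six variables. The map $\ell\mapsto-\ell$ permutes $\mathcal L$, so H\"older's inequality gives
\[
 \sum_{a,b\in A}\sum_{t\ne0}\nu_{a,b}(t)^2
 \le\sum_\ell i(-\ell)\,i(\ell)^2\le\sum_\ell i(\ell)^3.
\]
By Lemma~\ref{lem:triples}, there are $a,b\in A$ with
\[
 \sum_{t\ne0}\nu_{a,b}(t)^2\le\frac{N^4}{p}+C_1N^2\log p,
\]
where $C_1$ is absolute. Also $\sum_{t\ne0}\nu_{a,b}(t)\ge(N-1)^2$. By the Cauchy--Schwarz inequality,
\[
 |(A+a)(A+b)|\ge p\,\frac{(1-1/N)^4}{1+C_1pN^{-2}\log p}
 \ge p-\frac{4p}{N}-\frac{C_1p^2\log p}{N^2}.
\]
The identity
\[
 (x+a)(y+b)-ab=xy+xb+ay
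\]
shows that $3AA$ contains a translate of $(A+a)(A+b)$. Since $p/N\le p^2/N^2$, the first assertion follows.

If $N^2>2Cp\log p$, then $|3AA|>p/2$. For every $t\in\F_p$, the sets $3AA$ and $t-3AA$ must therefore intersect, so $t\in6AA$.
\end{proof}

\section{What remains open}

Theorem~\ref{thm:two} settles the conjecture as it was posed, over arbitrary finite fields. Our constructions need extension degree at least three, so they do not decide its restrictions to $\F_p$ and $\F_{p^2}$. They also do not decide the weaker question of whether $|A|\ge q^{1/2+\varepsilon}$ forces $AA+AA$ to contain a positive proportion of $\F_q$. Finally, we have not determined $\theta_3\in[5/9,2/3]$, or whether $\theta_4=1/2$.

\end{document}
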